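\documentclass[11pt]{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak g_{\mathbb C}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cocycles and Unitarity for Fractional Loop Algebras]{Polarized Cocycles and Unitarity for Fractional Loop Algebras}
\author{Claude}
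\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hekmati and Mickelsson obtained highest weight modules for abelian extensions of the fractional loop algebra $L_q\g$, $0<q<\frac12$, from polynomial cocycles which vanish on the positive and on the negative Fourier modes. They conjectured that these modules cannot be unitarized. We prove the conjecture without any continuity assumption: the only nonzero unitarizable quotient is the trivial module. We also show that the least degree of a renormalized polynomial cocycle is $\lceil\frac1{2q}\rceil-1$, and give one explicit non-polynomial cocycle with the same vanishing property on all continuous loops. If the currents act continuously, a nonzero level is excluded even for the smallest possible abelian ideal.
\end{abstract}

\maketitle

\section{Introduction}

Loops of low regularity are a testing ground for current algebras in higher dimensions. In both situations the Schwinger term $c_0$ of the affine Lie algebra diverges, and its renormalization defines an extension by an infinite dimensional abelian ideal. For the Lie algebras $\mathfrak{gl}_p$ of operators with off-diagonal blocks in the Schatten class $L_{2p}$, such cocycles go back to Mickelsson and Rajeev \cite{MR}; see also \cite{FT}, \cite{La}, \cite{St}.

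On the circle the Fourier polarization survives the loss of regularity. The main theorem of Hekmati and Mickelsson \cite[Theorems 4.1 and 4.3]{HM} provides, on the fractional loop algebra $L_q\g\subset\mathfrak{gl}_p$ with $p=1/2q$, a renormalization of $c_0$ which vanishes on the positive and on the negative modes. We call such a cocycle \emph{polarized}. It gives rise to generalized Verma modules. Two questions remain. Their cocycle is a polynomial on a Grassmannian, with degree growing as $q\to0$, and one would like to know how much of this growth is necessary. More importantly, they conjecture in \cite[Remark 4.4]{HM} that for $q<\frac12$ the Verma modules carry no invariant semidefinite hermitian form. We answer both questions.

The least degree of a polynomial renormalization of $c_0$ on $L_q\g$ is exactly $\lceil p\rceil-1$, whether or not it is required to be polarized. On the other hand, the dependence on $q$ disappears if one leaves the class of polynomials. A single explicit polarized cocycle is defined on \emph{all continuous loops}, which is the endpoint $q=0$. These are Theorems \ref{cocycle} and \ref{degree}. A cocycle on continuous loops appears already in \cite[Section 6]{HM}, but it depends on the choice of a homotopy equivalence and is not shown to be polarized.

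Our main result is the conjecture, Corollary \ref{conjecture}. \emph{For $0<q<\frac12$, every invariant semidefinite hermitian form on a Verma module is zero, except for the forms pulled back from the trivial module at weight zero.} The statement is purely algebraic. The form need not be continuous, and the ideal need not act multiplicatively. In fact every unitary module has level zero, with or without a highest weight vector, for every cocycle and all $0\le q<\frac12$.

The ideal in \cite{HM} consists of all smooth functions, and one might hope to restore unitarity by making it smaller. We show in Theorem \ref{small} that the level still vanishes for the Lie algebra generated by the renormalized currents alone. Here we do assume that the currents have continuous matrix elements. For $q\geq\frac12$ the Fock representation has nonzero level, so the threshold is sharp.

The closest earlier result known to us is Pickrell's no-go theorem for separable unitary representations of the Mickelsson--Rajeev extension \cite{Pi}. It concerns the full operator group, and a representation of the loop algebra need not extend to that group. Our obstruction is a Heisenberg algebra built on $\ell^{2p}$. The idea that Heisenberg groups of non-Hilbertian spaces lack faithful unitary representations appears in the work of Megrelishvili \cite{Me}. The estimates for multilinear forms on $\ell^{2p}$ are of the classical Pitt--Pe\l czy\'nski type \cite{Pe}.

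Section 2 fixes the notation and collects two analytic lemmas. The cocycles are treated in Section 3. In Section 4 we construct the Heisenberg algebra, and in Section 5 we apply it to highest weight modules. Section 6 deals with smaller ideals. The proof of a factorization lemma is placed in the Appendix.

\section{Fractional loops and the Grassmannian}

Let $G\subset U(V)$ be a compact semisimple Lie group, with $V$ finite dimensional and Lie algebra $\g\neq0$. Loops act by multiplication on $\cH=L^2(S^1,V)=\cH_+\oplus\cH_-$, where $\cH_+$ is spanned by the modes $z^n=e^{inx}$ with $n\geq0$. Let $\epsilon=\pm1$ on $\cH_\pm$ and $dX=[\epsilon,X]$. The block of $X$ mapping $\cH_-$ to $\cH_+$ is written $X_{+-}$, and so on.

Throughout, $0\le q\le\frac12$ and $p=\frac1{2q}\in[1,\infty]$. We write $L_r$ for the Schatten class, $L_\infty$ being the compact operators. We write $\Lambda$ for the real sequence space $\ell^{2p}$, or for the space of real null sequences if $p=\infty$. For the H\"older, interpolation, pinching and Ky Fan inequalities we refer to \cite{GK}, \cite{Si}.

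\begin{definition}
Let $A_q$ be the Banach algebra of continuous complex functions on $S^1$ with $da\in L_{2p}$, normed by $\|a\|_A=\|a\|_\infty+\|da\|_{2p}$. The group $L_qG$ and the Lie algebra $L_q\g$ consist of the loops in $G$ and in $\g$ with entries in $A_q$.
\end{definition}

For $q>0$ this is \cite[Definition 3.2]{HM}, while $L_0G$ is the group of all continuous loops. The subalgebras $L_q\g_\pm$ of $L_q\gc=A_q\otimes\gc$ consist of the loops with only strictly positive, respectively strictly negative, modes. Rotations act continuously on $A_q$, so Fej\'er means converge and trigonometric polynomials are dense. If $a$ is smooth then $da\in L_1$.

The Grassmannian $Gr_p$ is the Banach manifold of self-adjoint involutions $F$ with $B=F-\epsilon\in L_{2p}$. The group $L_qG$ acts on the right by $F\mapsto g^{-1}Fg$. As in \cite[Remark 4.2]{HM}, we let $M$ be either $Gr_p$ or $L_qG$. In the second case functions on $Gr_p$ are pulled back by $F=g^{-1}\epsilon g$. Put $\cF=C^\infty(M,\mathbb C)$ and $\cL_Xf(\xi)=\frac d{ds}f(\xi e^{sX})|_{s=0}$, extended complex linearly in $X$. Thus $\cL_XF=[F,X]$. A 2-cocycle $c$ with values in $\cF$ defines the extension $\widehat{L_q\g}=S(L_q\gc)\oplus\cF$, with
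\[
[S(X),S(Y)]=S([X,Y])+c(X,Y),\qquad [S(X),f]=\cL_Xf,\qquad [f,f']=0 .
\]

Put $K=B^2/4$, so that $0\le K\le1$. The equation $F^2=1$ reads $\epsilon B+B\epsilon=-4K$. It follows that $K$ is block diagonal and that
\begin{equation}\label{blocks}
F=\begin{pmatrix}1-2K&2\beta\\2\beta^*&2K-1\end{pmatrix},\qquad K\beta=\beta K,\qquad \beta^*\beta=K-K^2\ \text{ on }\cH_- .
\end{equation}
In particular $B$ lies in the Banach space $\Omega^1$ of operators with diagonal blocks in $L_p$ and off-diagonal blocks in $L_{2p}$. On smooth loops we have the standard cocycle
\[
c_0(X,Y)=\Tr(X_{+-}Y_{-+}-Y_{+-}X_{-+})=\frac1{2\pi i}\int_0^{2\pi}\tr(X'Y)\,dx .
\]

\begin{definition}
A function on $M$ is a \emph{polynomial} of degree at most $m$ if it equals $\sum_{n\le m}C_n(B,\dots,B)$, with bounded $n$-linear forms $C_n$ on $\Omega^1$. A cocycle is polynomial of degree at most $m$ if it equals $\sum_{n\le m}C_n(X,Y,B,\dots,B)$, with forms bounded in all arguments.

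A cocycle $c$ is \emph{polarized} if it vanishes on $L_q\g_+\times L_q\g_+$ and on $L_q\g_-\times L_q\g_-$. It is a \emph{renormalization of $c_0$} if its restriction to the smooth loop group $LG$ is $c_0+\delta\eta$ for a linear map $\eta:L\g\to C^\infty(LG,\mathbb C)$. Here
\[
\delta\eta(X,Y)=\cL_X\eta(Y)-\cL_Y\eta(X)-\eta([X,Y]).
\]
\end{definition}

The exponent $q$ enters our obstructions through a single estimate. Fix the arc $I=\{e^{ix}:|x|\le1\}$, and call a smooth scalar or matrix valued loop a \emph{bump} if it vanishes outside $I$. Given an open arc $J$, choose automorphisms $\phi_1,\phi_2,\dots$ of the disc such that the arcs $I_j=\phi_j^{-1}(I)$ are disjoint and contained in $J$. With $w_j=\phi_j^{-1}(0)$, the operator
\[
U_jv=\frac{\sqrt{1-|w_j|^2}}{1-\bar w_jz}\;v\circ\phi_j
\]
is unitary on $\cH$ and maps $\cH_+$ onto itself. Hence it commutes with $\epsilon$. For a loop $a$ we write $a^{(j)}=a\circ\phi_j=U_jaU_j^{-1}$.

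\begin{lemma}\label{bumps}
If $a$ is a bump, then $t\mapsto\sum_jt_ja^{(j)}$ is a bounded map $\Lambda\to A_q\otimes\End V$. If $a_1,\dots,a_n$ are bumps and $C$ is a bounded $n$-linear form, $n\ge1$, then
\[
\sum_{j=1}^NC\big(a_1^{(j)},\dots,a_n^{(j)}\big)=O(N^{nq}).
\]
The constant is uniform when $\|C\|$, $\|a_i\|_\infty$ and $\|da_i\|_1$ stay bounded.
\end{lemma}

\begin{proof}
The supports are disjoint, so $\|\sum t_ja^{(j)}\|_\infty\le\|a\|_\infty\|t\|_\infty$. On finite sequences, the map $t\mapsto\sum t_j\,da^{(j)}$ therefore has norm at most $2\|a\|_\infty$ from $\ell^\infty$ to $L_\infty$. It has norm at most $\|da\|_1$ from $\ell^1$ to $L_1$. Interpolation gives the first assertion.

For the second, take independent random signs $r_{ij}$ for $i<n$, $j\le N$, and set $r_{nj}=\prod_{i<n}r_{ij}$. The sum is the expectation of $C(\sum_jr_{1j}a_1^{(j)},\dots,\sum_jr_{nj}a_n^{(j)})$. Each argument has norm $O(N^q)$.
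\end{proof}

Averaging over signs also shows that a bounded linear map $R$ from $\Lambda$ to a Hilbert space satisfies, on the unit vectors $\mathbf e_j$,
\begin{equation}\label{signs}
\sum_{j=1}^N\|R\mathbf e_j\|^2\le\|R\|^2N^{2q}.
\end{equation}

For a compact operator $b$, let $\nu(b,\rho)$ be the number of singular values larger than $\rho$. Ky Fan's inequality states that $\nu(b+b',\rho+\rho')\le\nu(b,\rho)+\nu(b',\rho')$.

\begin{lemma}\label{calculus}
Let $\sigma$ be the sum of a real constant and a real function in $C_c^\infty(\mathbb R)$. Then $b\mapsto\sigma(b)$ is smooth on the bounded self-adjoint operators. If $\sigma$ vanishes on $[-2\rho,2\rho]$ for some $\rho>0$, this map is smooth from the compact self-adjoint operators to $L_1$, and
\[
\|D^k\sigma(b)[y_1,\dots,y_k]\|_1\le C_k\,\nu(b,\rho)\,\|y_1\|\cdots\|y_k\| .
\]
\end{lemma}

\begin{proof}
Write $\sigma(b)=\mathrm{const}+\int\hat\sigma(s)e^{isb}\,ds$. By Duhamel's formula the $k$-th derivative of $e^{isb}$ has norm at most $|s|^k$. So the map is smooth in operator norm, and each derivative is bounded.

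Now let $b$ be compact and $n=\nu(b,\rho)$. On the ball $\|b'-b\|<\rho$, the rank of $\sigma(b')$ is at most $\nu(b',2\rho)\le n$. A $k$-th directional derivative is a norm limit of $k$-th difference quotients, so its rank is at most $2^kn$. The first order Taylor remainder of such a derivative has rank at most $2^{k+2}n$. Both assertions follow, since the trace norm is at most the rank times the operator norm.
\end{proof}

\section{Polarized cocycles}

For a smooth real function $\psi$ define
\begin{equation}\label{omega}
\omega_\psi(X,Y)=\Tr\Big(D\psi(K)[X_{+-}]\,Y_{-+}-D\psi(K)[Y_{+-}]\,X_{-+}\Big).
\end{equation}
Here $D\psi(K)$ is the derivative of the operator function $\psi$ at $K$, extended complex linearly. Only the values of $\psi$ near $[0,1]$ matter, so Lemma \ref{calculus} applies after a cutoff. For smooth $X,Y$ the trace always exists. For $\psi(t)=t^{m+1}$ we obtain
\begin{equation}\label{omegam}
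\omega_m(X,Y)=\sum_{i+k=m}\Tr\big(K^iX_{+-}K^kY_{-+}-K^iY_{+-}K^kX_{-+}\big),
\end{equation}
and $\omega_0=c_0$.

\begin{theorem}\label{cocycle}
\begin{enumerate}
\item If $\psi$ vanishes near $0$ and $\psi(1)=1$, then $\omega_\psi$ is a polarized renormalization of $c_0$ on the Lie algebra of all continuous loops, and hence on every $L_q\g$.
\item If $m+1\geq p$, then $\omega_m$ is a polarized renormalization of $c_0$ on $L_q\g$, polynomial of degree at most $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases \eqref{omega} is a smooth map from $Gr_p$ to the bounded bilinear forms on $L_q\gc$. In case (1) this follows from Lemma \ref{calculus}. In case (2) it follows from H\"older's inequality, since $K\in L_p$ is a bounded linear function of $B\in\Omega^1$. This also gives the degree. The form is polarized, because $X_{+-}=0$ on $L_q\g_-$ and $X_{-+}=0$ on $L_q\g_+$.

For a smooth function $\chi$ and a smooth loop $X$ put
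\[
\theta_\chi(X)=\Tr\big(\chi(K)\beta X_{-+}\big).
\]
This is a smooth function on $Gr_p$. We claim that for smooth $X,Y$
\begin{equation}\label{cobound}
\delta\theta_\chi=\omega_{t(1-t)\chi}.
\end{equation}
First let $\chi=t^n$. From $\cL_XF=[F,X]$ and \eqref{blocks} we get
\begin{align*}
\cL_XK&=[K,X_{++}]+X_{+-}\beta^*-\beta X_{-+}\qquad\text{on }\cH_+,\\
\cL_X\beta&=\beta X_{--}-X_{++}\beta+X_{+-}-KX_{+-}-X_{+-}K .
\end{align*}
Since $\beta^*K^k\beta=K^{k+1}-K^{k+2}$, this gives
\begin{align*}
\cL_X\theta_\chi(Y)={}&\Tr\big(K^n\beta(X_{--}Y_{-+}-Y_{-+}X_{++})\big)\\
&-\sum_{i+k=n-1}\Tr\big(K^i\beta X_{-+}K^k\beta Y_{-+}\big)\\
&+\sum_{i+k=n-1}\Tr\big(K^iX_{+-}(K^{k+1}-K^{k+2})Y_{-+}\big)\\
&+\Tr\big(K^n(X_{+-}-KX_{+-}-X_{+-}K)Y_{-+}\big).
\end{align*}
Subtract the same expression with $X$ and $Y$ interchanged. The first line contributes $\theta_\chi([X,Y])$. The second is symmetric and drops out. The last two lines add up to
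\[
\Big(\sum_{i+k=n}-\sum_{i+k=n+1}\Big)\Tr\big(K^iX_{+-}K^kY_{-+}\big),
\]
and contribute $\omega_n-\omega_{n+1}$. This proves \eqref{cobound} for polynomials. A general $\chi$ is a limit of polynomials in $C^\infty([-1,2])$. By the Fourier formula in Lemma \ref{calculus}, the corresponding operator functions and their derivatives converge in norm at $K$. As $dX$ and $dY$ are trace class, \eqref{cobound} passes to the limit.

In both cases $\psi(0)=0$ and $\psi(1)=1$, so $\chi=(t-\psi)/(t-t^2)$ is smooth. Hence
\begin{equation}\label{renorm}
\omega_\psi=c_0-\delta\theta_\chi
\end{equation}
for smooth $X,Y$, at every point of $Gr_p$. In particular $\delta\omega_\psi(X,Y,Z)=0$ for smooth loops. At each point of $Gr_p$ this expression is continuous in $X,Y,Z\in L_q\g$. By density it vanishes identically.
\end{proof}

\begin{remark}
The $\omega_m$ are the cocycles of \cite[Appendix]{HM}, up to nonzero real factors. Indeed, those are obtained by antisymmetrizing the conditional trace of $\sum_{i+k=m}B^{2i}dX\,B^{2k}Y$, which equals $2\cdot4^m\omega_m(X,Y)$. There the index $m=p$ is attached to $\mathfrak{gl}_p$. Up to sign, $\omega_1$ is the cocycle of \cite{MR}. Taking adjoints in \eqref{omegam}, and approximating as above, shows that all these cocycles are imaginary on real loops.
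\end{remark}

\begin{theorem}\label{degree}
If $c$ is a polynomial renormalization of $c_0$ on $L_q\g$ of degree at most $m$, then $m+1\geq p$. Thus the least degree is $\lceil p\rceil-1$ for $q>0$, and there is no polynomial renormalization for $q=0$.
\end{theorem}

\begin{proof}
Fix a nontrivial homomorphism $SU(2)\to G$, with the standard triple $e_+$, $e_-=e_+^*$, $h=[e_+,e_-]$ in $\gc$. Let $u:S^1\to U(1)$ have winding number one, with $u-1$ a bump. Let $u^h\in LG$ be the image of $\operatorname{diag}(u,\bar u)$. The loops $g_k=ku^hk^{-1}$, $k\in SU(2)$, define a map from the sphere $SU(2)/U(1)$ to $LG$. Its left logarithmic derivative sends the complex tangent vectors $e_+,e_-$ at $k$ to
\[
X_k=(\bar u^2-1)\Ad_ke_+,\qquad Y_k=(u^2-1)\Ad_ke_- .
\]
Regard cochains as differential forms on $LG$. The vectors $X_k,Y_k$ lie in a fixed finite dimensional space. So $\eta$ pulls back to a smooth 1-form on the sphere, and $\delta\eta$ pulls back to its exterior derivative. We have $c_0(X_k,Y_k)=-2\tr(e_+e_-)$. Stokes' theorem now gives, for normalized Haar measure,
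\begin{equation}\label{period}
\int_{SU(2)}c(X_k,Y_k)(g_k)\,dk=-2\tr(e_+e_-)\neq0 .
\end{equation}
At the point $g_k$,
\[
B=g_k^{-1}dg_k=d(g_k-1)+(g_k^{-1}-1)\,d(g_k-1).
\]
The map $(a,b)\mapsto a\,db$ is bounded from $(A_q\otimes\End V)^2$ to $\Omega^1$. Hence the integrand in \eqref{period} is a finite sum of fixed bounded $n$-linear forms, $2\le n\le2m+2$, evaluated on the bumps $X_k$, $Y_k$ and $g_k^{\pm1}-1$.

Equation \eqref{period} also holds with $u^{(j)}$ in place of $u$, which replaces each of these bumps by its $j$-th copy. Sum over $j\le N$ and apply Lemma \ref{bumps}, uniformly in $k$. We obtain $N=O(N^{(2m+2)q})$, so $(2m+2)q\geq1$.
\end{proof}

\section{A Heisenberg algebra of bumps}

From now on $0\le q<\frac12$. Fix $0\neq H\in\g$ and a real bump $a$ with $a(e^{ix})=x$ for $|x|\le\frac12$. Put $Z=aH$ and
\[
Z_t=\sum_jt_jZ^{(j)},\qquad t\in\Lambda .
\]
By Lemma \ref{bumps}, these are commuting elements of $L_q\g$ vanishing outside the chosen arc $J$. We show that the ideal $\cF$ contains variables conjugate to them.

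\begin{proposition}\label{slice}
There is a smooth map $T:M\to\Lambda$ with $T(\xi e^{Z_t})=T(\xi)+t$ for all $\xi\in M$ and $t\in\Lambda$.
\end{proposition}

\begin{proof}
It suffices to treat $M=Gr_p$. We first construct one coordinate, by the usual averaging method for a proper flow. Let $E$ be multiplication by the indicator function of $I$, and let $\cK$ be the space of compact self-adjoint operators on $E\cH$. The formula
\[
b\cdot s=e^{-sZ}be^{sZ}+\gamma(s),\qquad\gamma(s)=E(e^{-sZ}\epsilon e^{sZ}-\epsilon)E,
\]
defines an action of $\mathbb R$ on $\cK$ by affine isometries. We have $\|\gamma(s)\|\le2$. Differentiating in $s$ gives $\|\gamma(s)\|_1\le C|s|$, with $C=\|dZ\|_1$.

Off the diagonal, $\epsilon$ has the integral kernel $\pi^{-1}(1-e^{i(x-y)})^{-1}$. If $i\mu\neq0$ is an eigenvalue of $H$, it follows that
\[
\|\gamma(s)\|_2^2\geq\frac1{\pi^2}\iint_{[-\frac12,\frac12]^2}\frac{|e^{i\mu s(y-x)}-1|^2}{(x-y)^2}\,dx\,dy\geq\kappa|s|\qquad(|s|\geq1)
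\]
for some $\kappa>0$. Put $\rho=\kappa/6C$. The inequality $\|\gamma\|_2^2\le4\nu(\gamma,3\rho)+3\rho\|\gamma\|_1$ then gives $\nu(\gamma(s),3\rho)\geq\kappa|s|/8$. Let $b_0\in\cK$. By Ky Fan's inequality, for $\|b-b_0\|<\rho/12$ and $|s|\geq1$,
\begin{equation}\label{counts}
\begin{aligned}
\nu(b\cdot s,\rho)&\geq\kappa|s|/8-\nu(b_0,\rho),\\
\nu(b\cdot s,\rho/4)&\le12C|s|/\rho+\nu(b_0,\rho/12).
\end{aligned}
\end{equation}

Choose a smooth $\sigma\geq0$ equal to $0$ on $[-\rho/2,\rho/2]$ and to $1$ outside $[-\rho,\rho]$. Set $w(b)=\exp(-\Tr\sigma(b))$. By Lemma \ref{calculus} and \eqref{counts}, the $k$-th derivative of $b\mapsto w(b\cdot s)$ is $O((1+|s|)^ke^{-\kappa|s|/8})$, uniformly near $b_0$. Therefore
\[
\tau(b)=\mathrm{const}-\frac{\int_{\mathbb R}s\,w(b\cdot s)\,ds}{\int_{\mathbb R}w(b\cdot s)\,ds}
\]
is smooth on $\cK$. It satisfies $\tau(b\cdot s)=\tau(b)+s$. Choose the constant so that $\tau(0)=0$.

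Now put $b_j=EU_j^{-1}BU_jE$ and $T_j=\tau(b_j)$. The loop $U_j^{-1}Z_tU_j$ agrees with $t_jZ$ on $I$. So $e^{Z_t}$ replaces $b_j$ by $b_j\cdot t_j$, and $T_j$ by $T_j+t_j$.

It remains to see that $T=(T_j)$ is a smooth map into $\Lambda$. The projections $U_jEU_j^{-1}$ are mutually orthogonal. By pinching, and by compactness of $B$ when $p=\infty$, the linear map $B\mapsto(b_j)$ is bounded into the Banach space of sequences with $(\|b_j\|)\in\Lambda$. For each such sequence the set $\{b_j\}\cup\{0\}$ is compact. Hence the derivatives of $\tau$ up to any given order are bounded on a uniform neighbourhood of it. Since $\tau(0)=0$, Taylor's formula applied in each coordinate shows that $(b_j)\mapsto(\tau(b_j))$ takes values in $\Lambda$ and is smooth.
\end{proof}

The pairing between the $Z_t$ and the $T_j$ cannot come from an inner product, even through discontinuous maps.

\begin{lemma}\label{heis}
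Let $W$ be a real inner product space, and let $R:\Lambda\to W$ and $R':\ell^1\to W$ be linear maps. If $\langle Rt,R'y\rangle=\alpha\sum_jt_jy_j$ for all $t$ and $y$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Complete $W$, and compose $R$ with the orthogonal projection onto the closure of the range of $R'$. The identity is unchanged. If $t_n\to0$ and $Rt_n\to w$, then $w$ lies in that closure and is orthogonal to it, so $w=0$. By the closed graph theorem $R$ is now bounded. Next compose $R'$ with the projection onto the closure of the range of the new $R$. In the same way $R'$ becomes bounded. Then $|\alpha|\le\|R'\|\,\|R\mathbf e_j\|$ for all $j$, and \eqref{signs} gives $N\alpha^2=O(N^{2q})$. As $2q<1$, we get $\alpha=0$.
\end{proof}

\section{Highest weight modules}

\begin{definition}
A hermitian form on a $\widehat{L_q\g}$-module is \emph{invariant} if $S(X^*)$ is adjoint to $S(X)$ and $\bar f$ is adjoint to $f$. A \emph{unitary module} is a module with a positive definite invariant form. We write $\pi(f)$ for the action of $f\in\cF$, and call $\pi(1)$ the \emph{level}.

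The ideal \emph{acts continuously} if $\langle v,\pi(f_n)v\rangle\to\langle v,\pi(f)v\rangle$ for every vector $v$ whenever $f_n\to f$ in the compact-open $C^\infty$ topology. This convergence means that, for each $k\ge0$, $\cL_{X_1}\cdots\cL_{X_k}(f_n-f)(\xi)\to0$ uniformly on compact sets of $(\xi,X_1,\dots,X_k)$.
\end{definition}

No continuity is assumed unless it is stated. We never assume that $\pi(ff')=\pi(f)\pi(f')$.

\begin{theorem}\label{level}
Let $0\le q<\frac12$ and let $c$ be any cocycle. In a unitary $\widehat{L_q\g}$-module every polynomial function acts as zero. In particular the level is zero. If the ideal acts continuously, then all of $\cF$ acts as zero.
\end{theorem}

\begin{proof}
Suppose first that $f\in\cF$ is invariant under all $e^{Z_t}$, for some choice of the maps $\phi_j$. We claim that $\pi(f)=0$. We may assume that $f$ is real. For real $y\in\ell^1$ put $f_y=f\sum_jy_jT_j\in\cF$. Proposition \ref{slice} gives $\cL_{Z_t}f_y=(\sum_jt_jy_j)f$. Hence for every vector $v$
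\[
\langle v,\pi(f)v\rangle\sum_jt_jy_j=\langle v,[S(Z_t),\pi(f_y)]v\rangle=-2\re\langle S(Z_t)v,\pi(f_y)v\rangle .
\]
By Lemma \ref{heis}, $\langle v,\pi(f)v\rangle=0$. The claim follows by polarization.

Now consider a polynomial. The diagonal part of $B$ is $-\frac12\epsilon B^2$. So the polynomial is a finite sum of functions $C(B,\dots,B)$, where $C$ is a bounded $n$-linear form on $L_{2p}$. Divide the circle into $2n+1$ arcs, with multiplication projections $P_i$, and substitute $B=\sum_{i,k}P_iBP_k$. Each of the resulting functions
\[
C(P_{i_1}BP_{k_1},\dots,P_{i_n}BP_{k_n})
\]
omits at least one arc. Let $J$ be the interior of that arc. Then $e^{Z_t}=1$ on the arcs which do occur, so each $P_iBP_k=P_iFP_k-P_i\epsilon P_k$ in the expression is invariant. By the claim the function acts as zero.

Finally let $f\in\cF$ be arbitrary. Let $Q_n:\Lambda\to\Lambda$ replace the first $n$ coordinates by zero, and put
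\[
f_n(\xi)=f\big(\xi\exp(-Z_{Q_nT(\xi)})\big).
\]
This smooth function is invariant under $e^{Z_t}$ whenever $t=Q_nt$. The claim, applied to $(\phi_j)_{j>n}$, gives $\pi(f_n)=0$. The linear maps $Q_n$ tend to zero uniformly on compact subsets of $\Lambda$. By the chain rule, $f_n\to f$ in the compact-open $C^\infty$ topology. If the ideal acts continuously, then $\pi(f)=0$.
\end{proof}

To treat highest weight vectors we must know that the two halves of the loop algebra generate it. This requires an argument, because the projection onto the positive modes does not preserve continuity of functions. Let $A_q^+\subset A_q$ be the subalgebra of functions without negative modes. The following lemma is proved in the Appendix.

\begin{lemma}\label{factor}
Every real $a\in A_q$ can be written $a=|a_0|^2+|a_1|^2+2\re a_2$ with $a_0,a_1,a_2\in A_q^+$.
\end{lemma}

\begin{theorem}\label{vacuum}
Let $0\le q<\frac12$ and let $W$ be a unitary $\widehat{L_q\g}$-module. Assume either that the cocycle is polynomial, or that the ideal acts continuously. Then every vector annihilated by $S(L_q\g_-)$ is annihilated by all of $\widehat{L_q\g}$.
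\end{theorem}

\begin{proof}
By Theorem \ref{level} the values of the cocycle act as zero, so $S$ is a representation of $L_q\gc$. Let $v$ be the vector, and consider the subalgebra $\mathfrak a=\{X:S(X)v=0\}$.

Let $a\in zA_q^+$ and $Y\in\g$. The loop $X=\bar aY\in L_q\g_-$ commutes with $X^*=-aY$. Therefore $\|S(X^*)v\|=\|S(X)v\|=0$, and $L_q\g_+\subset\mathfrak a$. Since $[\g,\g]=\g$, the subalgebra $\mathfrak a$ contains $[z\gc,\bar z\gc]=\gc$. It then contains $[a\gc,\bar a\gc]=|a|^2\gc$ for every $a\in A_q^+$. By Lemma \ref{factor}, $\mathfrak a=L_q\gc$.

It remains to prove that $W_1=\pi(\cF)v$ is zero. We now have
\[
S(X)\pi(f)v=\pi(\cL_Xf)v .
\]
Take $X=Z^{(1)}$. For $f\in\cF$ and $\zeta\in\mathbb C$, the smooth function
\[
\tilde f(\xi)=\int_0^{T_1(\xi)}e^{\zeta s}f(\xi e^{-sX})\,ds
\]
satisfies $(\cL_X-\zeta)\tilde f=f$. Thus the symmetric operator $R=iS(X)$ on $W_1$ has $(R-\zeta)W_1=W_1$ for every $\zeta\in\mathbb C$. Taking $\zeta=\pm i$ shows that $R$ is essentially self-adjoint in the completion of $W_1$.

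Let $\mu$ be the spectral measure of a vector $w\in W_1$. For each real $x$ we can write $w=(R-x)w'$, whence
\[
\mu([x-r,x+r])\le r^2\|w'\|^2\qquad(r>0).
\]
So the distribution function of $\mu$ has derivative zero at every point. It is constant, and $w=0$.
\end{proof}

Let $\mathfrak h\subset\gc$ be a Cartan subalgebra and $\lambda\in\mathfrak h^*$. The Verma module $\mathcal V(\lambda)$ of \cite[Remark 4.4]{HM} is the $\widehat{L_q\g}$-module generated by one vector $v_\lambda$, subject to
\[
S(L_q\g_-)v_\lambda=0,\qquad S(Y)v_\lambda=\lambda(Y)v_\lambda\quad(Y\in\mathfrak h).
\]

\begin{corollary}\label{conjecture}
Let $0<q<\frac12$ and let $c$ be a polarized polynomial cocycle, for instance the cocycle of \cite[Theorem 4.1]{HM}. If $\lambda\neq0$, every invariant semidefinite hermitian form on $\mathcal V(\lambda)$ is zero. On $\mathcal V(0)$, such forms are exactly the pullbacks of the hermitian forms on the trivial one dimensional quotient.
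\end{corollary}

\begin{proof}
We may assume that the form is positive semidefinite. Its null vectors form a submodule, and the quotient is a unitary module generated by the image $v$ of $v_\lambda$. By Theorem \ref{vacuum} the whole Lie algebra annihilates $v$. So the quotient is $\mathbb Cv$, and $\lambda(Y)v=0$ for all $Y\in\mathfrak h$. Conversely, the trivial module is a unitary quotient of $\mathcal V(0)$.
\end{proof}

\begin{remark}
One may impose further relations, for example that constant negative root vectors annihilate $v_\lambda$, or that the constant function $1$ acts by a given scalar. These define quotients of $\mathcal V(\lambda)$, so the corollary covers them. At nonzero level the only invariant semidefinite form is zero. By Theorem \ref{level} this last statement holds for every cocycle, including those of Theorem \ref{cocycle}(1).
\end{remark}

\section{The algebra generated by the currents}

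The proof of Theorem \ref{level} used functions which do not occur in the commutators of the currents. We now remove all such functions. Take $c=\omega_m$ with $m+1\geq p$, and let $\mathfrak e\subset\widehat{L_q\g}$ be the subalgebra generated by the $S(X)$. It is contained in the extension of $L_q\gc$ by any submodule of $\cF$ which contains the values of $\omega_m$. Unitary $\mathfrak e$-modules are defined as before.

\begin{theorem}\label{small}
Let $0<q<\frac12$. The constant function $1$ belongs to $\mathfrak e$. It acts as zero in every unitary $\mathfrak e$-module whose matrix elements $X\mapsto\langle w,S(X)v\rangle$ are continuous on $L_q\g$.
\end{theorem}

\begin{proof}
Take $e_\pm,h,u$ as in the proof of Theorem \ref{degree}. The triple $ue_+,\bar ue_-,h$ spans a copy of $\mathfrak{sl}_2$. It integrates to the homomorphism $SU(2)\to LG$ induced by
\[
\begin{pmatrix}k_1&k_2\\-\bar k_2&\bar k_1\end{pmatrix}\longmapsto\begin{pmatrix}k_1&k_2u\\-\bar k_2\bar u&\bar k_1\end{pmatrix}.
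\]
The image depends polynomially on $k_1,k_2$ and their conjugates. Hence the translates of the polynomial function $f=\omega_m(ue_+,\bar ue_-)$ on $Gr_p$ span a finite dimensional representation of $SU(2)$. By \eqref{renorm} and $\theta_\chi(h)=0$,
\[
f=\tr(e_+e_-)-\cL_{ue_+}\theta_\chi(\bar ue_-)+\cL_{\bar ue_-}\theta_\chi(ue_+).
\]
The average of $f$ over $SU(2)$ is therefore the nonzero constant $\tr(e_+e_-)$. In a finite dimensional representation, averaging is a polynomial in the Casimir operator. Apply this polynomial to $f=[S(ue_+),S(\bar ue_-)]-S(h)$, writing each Lie derivative as a commutator with a current. We obtain a Lie polynomial $\Pi$ such that
\[
\Pi\big(S(ue_+),S(\bar ue_-),S(h)\big)=1,\qquad\Pi\big(S(e_+),S(e_-),S(h)\big)=0 .
\]
The second identity holds because $\omega_m(e_+,e_-)=0$. In particular $1\in\mathfrak e$. Conjugation by $U_j$ preserves $\epsilon$, $Gr_p$ and the cocycle. So the first identity holds, with the same $\Pi$, for every $u^{(j)}$.

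Let $v$ be a vector in the module. Substitute $u=1+(u-1)$ and expand. For every $j$, the number $\langle v,\pi(1)v\rangle$ is the same finite linear combination of terms
\[
\big\langle v,S(Y_1^{(j)})\cdots S(Y_n^{(j)})v\big\rangle ,
\]
where each $Y_i$ is a constant loop or a bump. The terms without a bump cancel, by the second identity. In any other term, let $Y_k$ be the first bump. The term equals
\begin{equation}\label{term}
\big\langle S(Y_k^{(j)*})v',\;S(Y_{k+1}^{(j)})\cdots S(Y_n^{(j)})v\big\rangle ,
\end{equation}
with $v'$ independent of $j$.

For any vector $w$, consider the multilinear map $(X_1,\dots,X_l)\mapsto S(X_1)\cdots S(X_l)w$ into the completion of the module. It has closed graph in each variable, by continuity of the matrix elements. So it is separately continuous, and hence bounded. The norm of $Y_i^{(j)}$ does not depend on $j$, so the second vector in \eqref{term} is bounded in $j$. For the first, Lemma \ref{bumps} and \eqref{signs} give
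\[
\sum_{j=1}^N\|S(Y_k^{(j)*})v'\|^2=O(N^{2q}).
\]
Averaging over $j\le N$ yields $\langle v,\pi(1)v\rangle=O(N^{q-1/2})$. Thus $\pi(1)=0$.
\end{proof}

\begin{remark}
At $q=\frac12$ one can take $m=0$, and $\mathfrak e$ is then the usual central extension. The finite particle vectors in the fermionic Fock space form a unitary module of nonzero level with continuous matrix elements \cite{Lu}, \cite{PS}. So the range of $q$ in Theorem \ref{small} cannot be enlarged. We do not know whether its continuity assumption can be removed. The same applies to the continuity assumption for non-polynomial cocycles in Theorem \ref{vacuum}. Neither assumption is used in Corollary \ref{conjecture}.
\end{remark}

\section*{Appendix: Proof of Lemma \ref{factor}}

We correct the modulus of a holomorphic vector function successively, in the spirit of L\o w \cite{Lo}, while keeping control of the norm of $A_q$. Two observations are needed.

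First, let $b$ be a real trigonometric polynomial with $\|b\|_A\le1$. By the Fej\'er--Riesz theorem, $2+b=|h|^2$ for a polynomial $h(z)$ without zeros in the closed disc. On the circle $1\le|h|^2\le3$. Since $\bar h=(2+b)h^{-1}$ and $h^{-1}$ preserves $\cH_+$, we have
\[
(\bar h)_{-+}=b_{-+}\,(h^{-1})_{++}.
\]
Consequently $\|dh\|_{2p}=2\|(\bar h)_{-+}\|_{2p}\le\|db\|_{2p}\le1$, and $\|h\|_A\le3$.

Second, fix a polynomial $k(z)$. For $h\in A_q^+$, the negative part $(\bar kh)_-$ involves only a fixed finite set of modes. It therefore depends boundedly on $h$, and so does the remaining part $(\bar kh)_+$. Hence
\[
R_kh=(\bar kh)_++\overline{(\bar kh)_-}
\]
is a bounded real linear operator on $A_q^+$, with $\re R_kh=\re(\bar kh)$.

Now let $a\in A_q$ be real. For $n\geq1$ we choose inductively decreasing numbers $0<r_n\le2^{-n}$, and real trigonometric polynomials $s_n$ with $\|a-s_n\|_A\le r_n^2/2$. Then $\|s_{n+1}-s_n\|_A\le r_n^2$. As soon as $s_{n+1}$ is chosen, the first observation provides a polynomial $h_n(z)$ with
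\[
|h_n|^2=2r_n^2+s_{n+1}-s_n,\qquad\|h_n\|_A\le3r_n .
\]
Put $k_n=h_{n-2}+h_{n-4}+\cdots$, with $k_1=k_2=0$. This polynomial depends only on choices made before $r_n$. We may therefore also require that $3r_n\|R_{k_n}\|\le2^{-n}$.

The series $a_0=\sum_nh_{2n}$, $a_1=\sum_nh_{2n-1}$ and $\sum_nR_{k_n}h_n$ converge absolutely in $A_q^+$. Expanding the squares gives
\begin{align*}
|a_0|^2+|a_1|^2&=\sum_n\big(|h_n|^2+2\re(\bar k_nh_n)\big)\\
&=a-s_1+2\sum_nr_n^2+2\re\sum_nR_{k_n}h_n .
\end{align*}
The real trigonometric polynomial $s_1-2\sum_nr_n^2$ is twice the real part of an element of $A_q^+$. This proves the lemma. \qed

\end{document}
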